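\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Div}{Div}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}

\begin{document}
\title[Sharp Harnack estimates on evolving manifolds]{Sharp Harnack estimates for the conjugate heat kernel on complete evolving manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

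\begin{abstract}
We strengthen Perelman's Harnack inequality for the conjugate heat kernel $(4\pi\tau)^{-n/2}e^{-h}$ along a flow $\partial_tg=-2\alpha$ whose M\"uller quantity $\D$ is nonnegative. When $\Sc=\operatorname{tr}\alpha\ge0$, the estimate reads
\[
\tau(2\Delta h-|\nabla h|^2+\Sc)+\max\{h,0\}-n\le0,
\]
and $\max\{h,0\}$ is the best possible function of $h$. For the Ricci flow, this lowers the constant in the Li--Yau type estimate of Cao and Kuang--Zhang from $2n$ to its optimal value $n$. The general estimate needs no sign condition on $\Sc$. It holds on all complete flows, without curvature bounds, and equality at one point forces the flow to be Euclidean from that time on. We also show that $\max\{h,0\}$ cannot be replaced by the reduced distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a connected $n$-manifold without boundary, and let $g(t)$, $t\in[0,T]$, be a smooth family of complete metrics on $M$. We write
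\begin{equation}\label{flow}
\frac{\partial g}{\partial t}=-2\alpha,\qquad \Sc=g^{ij}\alpha_{ij},
\end{equation}
and call such a family a \emph{complete flow}. No bound on $\alpha$ or on the curvature is part of this definition. M\"uller \cite{Mu} attached to \eqref{flow} the quantity
\begin{align*}
\D_\alpha(V)={}&\frac{\partial \Sc}{\partial t}-\Delta \Sc-2|\alpha|^2\\
&+\langle4\Div\alpha-2\nabla \Sc,V\rangle+2(\Rc-\alpha)(V,V).
\end{align*}
The condition $\D_\alpha\ge0$ means that $\D_\alpha(V)\ge0$ for every tangent vector $V$. It holds for the Ricci flow, for static metrics with $\Rc\ge0$, for List's flow and the Ricci-harmonic flow, and for spacelike mean curvature flow in a Lorentzian manifold of nonnegative sectional curvature; see \cite{Mu}.

Two kinds of Harnack estimate are known for solutions $(4\pi\tau)^{-n/2}e^{-f}$ of the conjugate heat equation, where $\tau=T-t$. The first is
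\begin{equation}\label{perelman}
\tau(2\Delta f-|\nabla f|^2+\Sc)+f-n\le0,
\end{equation}
valid for the heat kernel. It is due to Perelman \cite{Pe} for the Ricci flow and to Ni \cite{Ni} for static metrics. Cao, Guo and Tran \cite{CGT} proved it for every flow with $\D_\alpha\ge0$ on a closed manifold. Chau, Tam and Yu \cite{CTY} treated noncompact Ricci flows under global curvature bounds. Recently Huang and Peng \cite{HP1,HP2} dispensed with such bounds in Perelman's entropy monotonicity, and in Wang's version of \eqref{perelman} for local entropy minimizers.

The second kind applies to all positive solutions. On a closed Ricci flow with $\Sc\ge0$, Cao \cite{Cao} and Kuang and Zhang \cite{KZ} obtained
\begin{equation}\label{ckz}
\tau(2\Delta f-|\nabla f|^2+\Sc)\le2n.
\end{equation}
Without the sign condition, \cite{KZ} gives the constant $3n$ for $t\ge T/2$. See \cite{GI,LWZ} for related estimates. On Euclidean space the best constant in \eqref{ckz} is $n$. Inequality \eqref{perelman} does not give this value, because $f$ is negative, and can be very negative, where the flow is collapsed.

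Our aim is a single sharp estimate which contains \eqref{perelman}, improves \eqref{ckz} to the Euclidean constant, and holds on every complete flow with $\D_\alpha\ge0$.

\subsection{Main Results}
Put $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+\Sc$. For $t<t'$, let $H(x,t;x',t')$ be the minimal heat kernel. It solves $\Box H=0$ in $(x',t')$ and $\Box^*H=0$ in $(x,t)$. Fix $y\in M$ and set
\begin{gather*}
H(x,t;y,T)=(4\pi\tau)^{-n/2}e^{-h(x,t)},\qquad P=2\Delta h-|\nabla h|^2+\Sc,\\
m(t)=\frac1{\tau^2}\int_t^T(T-s)^2\,\inf_M\Sc(\cdot,s)\,ds.
\end{gather*}
When $\D_\alpha\ge0$ we have $\Sc\ge-n/(2t)$ by Lemma \ref{basic}, so $m(t)$ is finite for $t>0$. We allow $m(0)=-\infty$. If $\Sc\ge K$, then $m\ge K\tau/3$.

The first theorem involves a second kernel, which runs forward from the point $(x_0,t_0)$ where the estimate is wanted. For $t_0<t<T$ put $\tau_0=T-t_0$, $\sigma=t-t_0$, and
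\begin{gather*}
H(x_0,t_0;x,t)=(4\pi\sigma)^{-n/2}e^{-k(x,t)},\\
d\nu_t(x)=\frac{H(x_0,t_0;x,t)\,H(x,t;y,T)}{H(x_0,t_0;y,T)}\,d\mu_t(x),\\
\cA=2\Big|\alpha+\nabla\nabla h-\frac g{2\tau}\Big|^2,\qquad
\cB=2\Big|\nabla\nabla k-\frac g{2\sigma}\Big|^2+2(\Rc-\alpha)(\nabla k,\nabla k).
\end{gather*}
Both $\cA$ and $\cB$ are nonnegative when $\D_\alpha\ge0$.

\begin{theorem}\label{deficit}
On a complete flow with $\D_\alpha\ge0$, for every $(x_0,t_0)\in M\times[0,T)$,
\begin{align}
(n-\tau P-h)(x_0,t_0)&\ge\frac1{\tau_0}\int_{t_0}^T\!\!\int_M\big(\tau^2\cA+\sigma\tau\cB\big)\,d\nu_t\,dt,\label{def1}\\
(n-\tau P-m)(x_0,t_0)&\ge\frac1{\tau_0^2}\int_{t_0}^T\!\!\int_M\Big(\tau^2(\tau_0+\sigma)\cA+\sigma^2\tau\cB\label{def2}\\
&\hspace{8em}+|\tau\nabla h-\sigma\nabla k|^2\Big)\,d\nu_t\,dt.\nonumber
\end{align}
\end{theorem}

This leads to our Harnack estimate.

\begin{theorem}\label{main}
On a complete flow with $\D_\alpha\ge0$,
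\begin{equation}\label{harnack}
\tau\big(2\Delta h-|\nabla h|^2+\Sc\big)+\max\{h,m\}-n\le0\qquad\text{on }M\times[0,T).
\end{equation}
In particular, if $\Sc\ge0$, then
\begin{equation}\label{harnack0}
\tau\big(2\Delta h-|\nabla h|^2+\Sc\big)+\max\{h,0\}-n\le0.
\end{equation}
Equality holds in \eqref{harnack} at a point $(x_0,t_0)$ if and only if $(M,g(t))$, $t\in[t_0,T]$, is the static Euclidean space.
\end{theorem}

\begin{corollary}\label{allsol}
On a complete flow with $\D_\alpha\ge0$, let $u=(4\pi\tau)^{-n/2}e^{-f}$ be a positive solution of $\Box^*u=0$ on $M\times[0,T)$. If $M$ is noncompact, assume that $u=\int_MH(\cdot,\cdot\,;y,T)\,d\omega(y)$ for a positive Radon measure $\omega$. Then
\begin{equation}\label{liyau}
\tau\big(2\Delta f-|\nabla f|^2+\Sc\big)\le n-m.
\end{equation}
The right side is at most $7n/6$ for $t\ge T/2$. If $\Sc\ge0$, it is at most $n$ for all $t$, and every smooth curve $\gamma:[t_1,t_2]\to M$ with $t_2<T$ satisfies
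\[
u(\gamma(t_2),t_2)\le u(\gamma(t_1),t_1)\Big(\frac{T-t_1}{T-t_2}\Big)^{n/2}\exp\Big(\frac12\int_{t_1}^{t_2}(|\dot\gamma|^2+\Sc)\,dt\Big).
\]
\end{corollary}

Let $\ell$ be the reduced distance from $(y,T)$, which is $d(x,y)^2/4\tau$ for a static metric. On closed flows with $\D_\alpha\ge0$ one has $h\le\ell$ \cite{Pe,CGT}, and $\ell\ge0$ if $\Sc\ge0$. It is thus natural to ask whether \eqref{harnack0} holds with $\ell$ in place of $\max\{h,0\}$. The last part of the next result shows that it does not.

\begin{proposition}\label{sharp}
Let $n\ge2$.\\
{\bf a.} Suppose that $\Psi$ is continuous and that $\tau P+\Psi(h)-n\le0$ on all complete $n$-dimensional flows with $\D_\alpha\ge0$ and $\Sc\ge0$. Then $\Psi(s)\le\max\{s,0\}$ for all $s\in\mathbb R$.\\
{\bf b.} On the Ricci flow of a round sphere or of hyperbolic space, both $n-\tau P(y,t)$ and $m(t)$ equal $\frac\tau3\Sc(y,T)+O(\tau^2)$.\\
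{\bf c.} There is a static complete surface of nonnegative curvature on which $\tau P+\ell-2>0$ somewhere.
\end{proposition}

\begin{remark}
For closed $M$, keeping only $h$ in the maximum in \eqref{harnack} gives \cite[Theorem 1.2]{CGT}. For static metrics, the other half of \eqref{harnack} follows from the Li--Yau inequality \cite{LY}. To our knowledge, \eqref{def2}, \eqref{harnack0} and \eqref{liyau} are new already for the Ricci flow on a closed manifold. We make no claim about solutions on a noncompact manifold that are not represented by $H$. When $\inf\Sc\ne0$, we show the term $m$ to be optimal only to first order in $\tau$.
\end{remark}

\begin{remark}
The proof couples Perelman's formula for the backward kernel with the Bochner formula for the forward kernel. With suitable polynomial weights, the terms of indefinite sign form the square in \eqref{def2}. Interpolation between a forward and a backward solution is familiar from Bakry and Ledoux \cite{BL}, from Hein and Naber \cite{HN}, and from the study of Schr\"odinger bridges \cite{Co}.

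To avoid curvature bounds, we represent the Fisher information by evolving test fields, as Huang and Peng \cite{HP1,HP2} do. For the Ricci flow, a weighted energy inequality like our Proposition \ref{energy} is \cite[Proposition 3.4]{HP2}. Our test fields solve a different equation, which gives a pointwise identity for general $\alpha$ and needs no subdivision of the time interval. With a constant weight and an exact test field, that identity is the Bochner formula of Flaim and Hupp \cite{FH}.
\end{remark}

\section{Preliminaries}
From now on the flow is complete and $\D_\alpha\ge0$. Put $E=\Rc-\alpha$. Taking $V=0$, and then letting $|V|\to\infty$, we find
\begin{equation}\label{signs}
\Box\Sc\ge2|\alpha|^2\ge\frac2n\Sc^2,\qquad E\ge0.
\end{equation}

\subsection{Evolution Equations}
We identify vectors and $1$-forms by $g(t)$, but time derivatives are always taken of $1$-forms. On $1$-forms, $\Delta$ is the rough Laplacian.

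\begin{lemma}\label{evol}
Let $\Phi>0$ solve $\Box\Phi=0$, and let $b=d\log\Phi$.\\
{\bf a.} We have $\Box(\Phi\log\Phi)=-\Phi|b|^2$ and $\Box(\Phi|b|^2)=-2\Phi\big(|\nabla b|^2+E(b,b)\big)$.\\
{\bf b.} Let $W$ and $Z$ be $1$-forms with
\begin{equation}\label{Weq}
\partial_tW=\Delta W-\Rc(W)+2\nabla_bW-2\alpha(b)+Z.
\end{equation}
Put $X=b-W$ and $Q=\Sc-2\Div W-|W|^2-|b|^2$. Then
\begin{equation}\label{Qeq}
\Box(\Phi Q)=\Phi\Big(2|\alpha+\nabla X|^2+\D_\alpha(X)-2\Div Z-2\langle Z,W\rangle\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\Box-2\nabla_b$, so that $\Box(\Phi F)=\Phi LF$ for any function $F$. The equation $\Box\log\Phi=|b|^2$ and Bochner's formula give
\[
L\log\Phi=-|b|^2,\qquad L|b|^2=-2|\nabla b|^2-2E(b,b).
\]
This is part {\bf a}. For part {\bf b}, we use the standard identities
\begin{align*}
\partial_t\Div W&=\Div\partial_tW+2\langle\alpha,\nabla W\rangle+\langle2\Div\alpha-\nabla\Sc,W\rangle,\\
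\Div(\Delta W-\Rc(W))&=\Delta\Div W,\\
\Div(\nabla_bW)&=\nabla_b\Div W+\langle\nabla b,\nabla W\rangle+\Rc(b,W).
\end{align*}
In the last one we used that $\nabla b$ is symmetric. Together with \eqref{Weq}, they yield
\begin{align}
L\Div W={}&2\langle\alpha+\nabla b,\nabla W\rangle+\langle2\Div\alpha-\nabla\Sc,W\rangle+2\Rc(b,W)\nonumber\\
&-2\langle\Div\alpha,b\rangle-2\langle\alpha,\nabla b\rangle+\Div Z,\nonumber\\
L|W|^2={}&-2|\nabla W|^2-2E(W,W)-4\alpha(b,W)+2\langle Z,W\rangle.\label{Wnorm}
\end{align}
Since $L\Sc=\Box\Sc-2\langle\nabla\Sc,b\rangle$, adding the four terms of $Q$ gives
\begin{align*}
LQ={}&\Box\Sc+\langle4\Div\alpha-2\nabla\Sc,X\rangle+2E(X,X)\\
&+4\langle\alpha,\nabla X\rangle+2|\nabla X|^2-2\Div Z-2\langle Z,W\rangle.
\end{align*}
Completing the square proves \eqref{Qeq}.
\end{proof}

\subsection{Maximum Principle and the Heat Kernel}
For the Ricci flow, the results of this subsection are known; see \cite{Ch}, \cite{KP} and \cite[Section 2]{HP1}. We include the proofs in order to cover general $\alpha$.

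\begin{lemma}\label{maxp}
Let $F$ be smooth on $M\times[t_1,t_2]$, and let $c>0$.\\
{\bf a.} If $\Box F\ge cF^2$ wherever $F<0$, then
\[
F\ge-\frac1{c(t-t_1)}\qquad\text{and}\qquad F\ge\min\Big\{0,\inf_MF(\cdot,t_1)\Big\}.
\]
{\bf b.} If $\Box F\ge cF^2-C$ and $F(\cdot,t_1)$ is bounded below, then $F$ is bounded below.
\end{lemma}

\begin{proof}
Fix $o\in M$ and let $d(x,t)=d_{g(t)}(o,x)$. Closed balls are compact, and on a compact set the metrics at nearby times are nearly equal. Hence $d$ is continuous and proper on $M\times[t_1,t_2]$.

We first build a barrier, as in \cite[Lemma 8.3]{Pe}. Suppose $d(x_*,t_*)\ge1$, and let $\gamma$ be a unit speed minimizing $g(t_*)$-geodesic from $o$ to $x_*$. Extend a small vector $\xi\in T_{x_*}M$ to a parallel field along $\gamma$, and put $\zeta(s)=\min\{s,1\}$. Let $\bar d(\exp_{x_*}\xi,t)$ be the $g(t)$-length of the curve $s\mapsto\exp_{\gamma(s)}(\zeta(s)\xi)$, where $\exp$ refers to $g(t_*)$. Near $(x_*,t_*)$ the function $\bar d$ is smooth and $\bar d\ge d$. At that point $\bar d=d$ and $|\nabla\bar d|=1$, and the second variation formula gives
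\[
\Box\bar d=\int_\gamma E(\dot\gamma,\dot\gamma)-\int_0^1\Big(n-1+(1-\zeta^2)\Rc(\dot\gamma,\dot\gamma)\Big)ds\ge-C.
\]
The constant $C$ depends only on the curvature on the compact set $\{d\le1\}$.

Let $\eta$ be the square of a smooth nonincreasing function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $R\ge1$ put $\chi=\eta(d/R)$, and let $a(t)$ be either $t-t_1$ or $1$. Suppose that $a\chi F$ has a negative minimum at a point with $t>t_1$. Then $a\bar\chi F$ has a local minimum there, where $\bar\chi=\eta(\bar d/R)$ if $d\ge R$ at the point and $\bar\chi=1$ otherwise. At that point $\Box\bar\chi+2|\nabla\bar\chi|^2/\bar\chi\le C/R$ and $\bar\chi\nabla F=-F\nabla\bar\chi$. Therefore
\[
0\ge\Box(a\bar\chi F)\ge a'\chi F+ca\chi F^2+\frac{Ca}RF,
\]
so $ca\chi|F|\le a'+Ca/R$. Letting $R\to\infty$ with each choice of $a$ proves part {\bf a}. For part {\bf b}, apply part {\bf a} to $F+\sqrt{C/c}$.
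\end{proof}

The kernel $H$ is the increasing limit of the Dirichlet heat kernels of an exhaustion of $M$ by smooth relatively compact domains $\Omega_j$; see \cite[Theorem 24.40]{Chow}. If $M$ is closed, we take $\Omega_j=M$. The kernel is smooth and positive, and it has the semigroup property. For $0\le\varphi\in C_c^\infty(M)$, $\varphi\not\equiv0$, we put
\begin{equation}\label{udef}
u(x,t)=\int_MH(x,t;z,T)\,\varphi(z)^2\,d\mu_T(z),\qquad u(\cdot,T)=\varphi^2.
\end{equation}

\begin{lemma}\label{basic}
The following statements hold.\\
{\bf a.} $\Sc\ge-n/(2t)$.\\
{\bf b.} If $\Phi$ is a bounded solution of $\Box\Phi=0$ on $M\times[t_1,t_2]$ and $|\nabla\Phi|$ is bounded at time $t_1$, then $|\nabla\Phi|$ is bounded.\\
{\bf c.} $\int_MH(x,t;x',t')\,d\mu_t(x)=1$. In particular, $\int_Mu\,d\mu_t$ is constant.\\
{\bf d.} Let $F$ be smooth and $G$ continuous on $M\times[t_1,t_2]$, both bounded below, with $\Box F\ge G$. Then
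\[
\int_MFu\,d\mu_{t_1}+\int_{t_1}^{t_2}\!\!\int_MGu\,d\mu_t\,dt\le\int_MFu\,d\mu_{t_2}.
\]
\end{lemma}

\begin{proof}
Part {\bf a} follows from \eqref{signs} and Lemma \ref{maxp}.

For part {\bf b}, assume $|\Phi|\le1$ and let $F=-(8+\Phi^2)|\nabla\Phi|^2$. Since $\Box|\nabla\Phi|^2\le-2|\nabla\nabla\Phi|^2$, we have
\[
\Box F\ge2|\nabla\Phi|^4+16|\nabla\nabla\Phi|^2-8|\nabla\Phi|^2|\nabla\nabla\Phi|\ge|\nabla\Phi|^4\ge\frac{F^2}{81}.
\]
Now Lemma \ref{maxp} applies. It also shows that $\nabla\Phi\equiv0$ if $\nabla\Phi$ vanishes at time $t_1$.

The integral in part {\bf c}, as a function of $(x',t')$, is a bounded solution with initial value $1$. It is smooth up to the initial time by local parabolic regularity. By the last observation it is constant.

For part {\bf d}, adding $C+C(t-t_1)$ to $F$ and $C$ to $G$ changes both sides equally, by part {\bf c}. So we may assume $F,G\ge0$. The maximum principle on $\Omega_j$ and monotone convergence give
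\begin{align*}
F(z,t_2)\ge{}&\int_MH(x,t_1;z,t_2)F(x,t_1)\,d\mu_{t_1}(x)\\
&+\int_{t_1}^{t_2}\!\!\int_MH(x,t;z,t_2)G(x,t)\,d\mu_t(x)\,dt.
\end{align*}
Integrate against $u(z,t_2)\,d\mu_{t_2}(z)$ and use the semigroup property.
\end{proof}

\subsection{Entropy Formulas}\label{setup}
Fix $t_0\in(0,T)$. We work on $M\times[t_0,T]$, where $\Sc$ is bounded below. Let $u=(4\pi\tau)^{-n/2}e^{-f}$ be as in \eqref{udef}. Given $\delta>0$ and $\psi\in C_c^\infty(M)$, let
\[
\Phi(x,t)=\delta+\int_MH(z,t_0;x,t)\,\psi(z)^2\,d\mu_{t_0}(z),\qquad b=d\log\Phi.
\]
By Lemma \ref{basic}, the functions $\Phi$, $1/\Phi$ and $|b|$ are bounded. Part {\bf d} of that lemma, applied to $\pm\Phi$, shows that $\kappa=\int_Mu\Phi\,d\mu_t$ is constant. Applied to $\Sc$, it shows that $\int_M|\Sc|u\,d\mu_t$ is bounded.

\begin{definition}
Let $\rho=u\Phi/\kappa$, and write $[F]=\int_MF\rho\,d\mu_t$. The \emph{entropy}, \emph{forward information} and \emph{energy} of the pair $(u,\Phi)$ are
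\[
\NN=[\log\Phi],\qquad\II=[|b|^2],\qquad\FF=[\Sc-|b|^2]+4\int_M|\nabla\sqrt\rho|^2\,d\mu_t.
\]
\end{definition}

The energy is bounded below, and $\FF(T)$ is finite. For $t<T$ we have $\nabla\log\rho=b-\nabla f$, so
\begin{equation}\label{Fform}
\FF=\big[|\nabla f|^2+\Sc-2\langle\nabla f,b\rangle\big].
\end{equation}

\begin{lemma}\label{forward}
For $t_0\le t_1<t_2\le T$,
\[
\NN(t_2)-\NN(t_1)=-\int_{t_1}^{t_2}\II\,dt,\qquad
\II(t_1)-\II(t_2)\ge2\int_{t_1}^{t_2}\big[|\nabla b|^2+E(b,b)\big]\,dt.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{basic}{\bf d} to the bounded functions $\pm\Phi\log\Phi$ and $-\Phi|b|^2$, and use Lemma \ref{evol}{\bf a}.
\end{proof}

\section{Estimates on the Heat Kernel}
We first prove that $\FF$ is monotone. We then combine $\FF$, $\II$ and $\NN$ into two monotone quantities, and let $u$ and $\Phi$ tend to heat kernels. The notation of Section \ref{setup} remains in force.

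\subsection{An Energy Estimate}
On a closed manifold, the next proposition follows by integrating Perelman's evolution equation for $(2\Delta f-|\nabla f|^2+\Sc)u$ against $\Phi$. The proof below needs only completeness.

\begin{proposition}\label{energy}
The energy $\FF$ is bounded on $[t_0,T]$, and for $t_0\le t_1<t_2\le T$,
\[
\FF(t_1)+2\int_{t_1}^{t_2}\big[|\alpha+\nabla\nabla f|^2\big]\,dt\le\FF(t_2).
\]
\end{proposition}

\begin{proof}
Since $\FF(T)<\infty$, boundedness follows from the inequality. We may assume that $\kappa=1$ and $\FF(t_2)<\infty$. Fix a smooth compactly supported $1$-form $W_1$ on $M$, and a smooth symmetric $2$-tensor $\Theta$ with compact support in $M\times(t_1,t_2)$. Put
\[
Z=2\rho^{-1}\Div(\rho\Theta).
\]
Constants below may depend on all of these data.

\smallskip
\emph{Step 1. Equation \eqref{Weq} has a smooth solution on $M\times[t_1,t_2]$ with $W(t_1)=W_1$ and}
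\begin{equation}\label{Wbound}
|W|^2\le C(1+|\Sc|).
\end{equation}
Choose $\eta_j\in C_c^\infty(\Omega_j)$ with $0\le\eta_j\le1$ and $\eta_j=1$ on $\Omega_{j-1}$. For large $j$, solve \eqref{Weq} on $\Omega_j$ with initial value $W_1$ and zero boundary values, with $\alpha(b)$ replaced by $\eta_j\alpha(b)$. As in \eqref{Wnorm}, the solution satisfies
\begin{align*}
\Box|W|^2&\le-2|\nabla W|^2+4|b||\nabla W||W|+4|\alpha||b||W|+2|Z||W|\\
&\le\Lambda|W|^2+2|\alpha|^2+\sup|Z|^2,
\end{align*}
where $\Lambda=1+4\sup|b|^2$. By \eqref{signs}, the function
\[
e^{-\Lambda(t-t_1)}|W|^2-\Sc-(t-t_1)\sup|Z|^2
\]
is a subsolution of the heat equation. On the parabolic boundary it is at most $\sup|W_1|^2-\inf\Sc$. Hence \eqref{Wbound} holds with $C$ independent of $j$. Local Schauder estimates, up to the initial time, give a subsequence converging to the desired solution.

\smallskip
\emph{Step 2. With $Q$ and $X$ as in Lemma \ref{evol} and any $\varepsilon>0$, the function
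\[
F_\varepsilon=\Phi Q-\varepsilon\Phi|b|^2+\varepsilon\Sc
\]
is bounded below.} Since $Z$ has compact support, Lemma \ref{evol} and \eqref{signs} give
\begin{align*}
\Box F_\varepsilon&\ge2\Phi|\alpha+\nabla X|^2+2\varepsilon\Phi|\nabla b|^2+2\varepsilon|\alpha|^2-C\\
&\ge c\big(|\alpha|^2+|\nabla W|^2\big)-C
\end{align*}
for some $c>0$. Here we used $\Phi\ge\delta$ and $\nabla W=\alpha+\nabla b-(\alpha+\nabla X)$. On the other hand, \eqref{Wbound} implies
\[
|F_\varepsilon|\le C(1+|\alpha|+|\nabla W|).
\]
Thus $\Box F_\varepsilon\ge c'F_\varepsilon^2-C'$ with $c'>0$. At time $t_1$ the function $F_\varepsilon$ is bounded below, because $W_1$ has compact support. The claim follows from Lemma \ref{maxp}{\bf b}.

\smallskip
\emph{Step 3. Integration.} By \eqref{Qeq} we have $\Box F_\varepsilon\ge\Phi G$, where
\[
G=4\langle\alpha+\nabla X,\Theta\rangle-2|\Theta|^2-2\Div Z-2\langle Z,W\rangle
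\]
has compact support. Integrating by parts twice, and using $\nabla\log\rho-W=X-\nabla f$, we get
\[
\big[-2\Div Z-2\langle Z,W\rangle\big]=2\big[\langle Z,X-\nabla f\rangle\big]=-4\big[\langle\Theta,\nabla X-\nabla\nabla f\rangle\big].
\]
Hence $[G]=\big[4\langle\alpha+\nabla\nabla f,\Theta\rangle-2|\Theta|^2\big]$, which does not involve $W$. Step 2 allows us to apply Lemma \ref{basic}{\bf d}:
\begin{equation}\label{step3}
\int_MF_\varepsilon u\,d\mu_{t_1}+\int_{t_1}^{t_2}[G]\,dt\le\int_MF_\varepsilon u\,d\mu_{t_2}.
\end{equation}

At time $t_2$, take compactly supported Lipschitz functions $\chi_R\uparrow1$ with $|\nabla\chi_R|\le1/R$. Writing $w=\chi_R\sqrt\rho$, we have
\begin{align*}
\int_Mw^2(-2\Div W-|W|^2)\,d\mu&=\int_M\big(4w\langle\nabla w,W\rangle-w^2|W|^2\big)\,d\mu\\
&\le4\int_M|\nabla w|^2\,d\mu.
\end{align*}
Since $F_\varepsilon$ is bounded below, we may let $R\to\infty$. This shows that the right side of \eqref{step3} is at most $\FF(t_2)+\varepsilon\int_M\Sc u\,d\mu_{t_2}$. Letting $\varepsilon\to0$ gives
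\[
[Q](t_1)+\int_{t_1}^{t_2}\big[4\langle\alpha+\nabla\nabla f,\Theta\rangle-2|\Theta|^2\big]\,dt\le\FF(t_2).
\]

Finally, choose $W_1=\eta\,d\log\rho(t_1)$ and $\Theta=\tilde\eta\,(\alpha+\nabla\nabla f)$, where $\eta$ and $\tilde\eta$ are cutoff functions on $M$ and on $M\times(t_1,t_2)$. The left side becomes
\[
\big[\Sc-|b|^2+(2\eta-\eta^2)|\nabla\log\rho|^2\big](t_1)+2\int_{t_1}^{t_2}\big[(2\tilde\eta-\tilde\eta^2)|\alpha+\nabla\nabla f|^2\big]\,dt.
\]
Let $\eta,\tilde\eta\uparrow1$ and use monotone convergence.
\end{proof}

\subsection{Two Monotonicity Formulas}
Fix $\epsilon>0$. In this subsection we put
\[
\sigma=t-t_0+\epsilon,\qquad\lambda=\sigma+\tau=\tau_0+\epsilon,
\]
and
\[
\cA=2\Big|\alpha+\nabla\nabla f-\frac g{2\tau}\Big|^2,\qquad\cB=2\Big|\nabla b+\frac g{2\sigma}\Big|^2+2E(b,b).
\]

\begin{proposition}\label{mono}
The quantities
\begin{align*}
\MM_1&=\tau^2\FF-\sigma\tau\II+\lambda\Big(\NN+\frac n2\log(4\pi\sigma)\Big),\\
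\MM_2&=\tau^2(\lambda+\sigma)\FF-\sigma^2\tau\II-n\lambda\tau
\end{align*}
satisfy
\begin{align}
\MM_1(T)-\MM_1(t_0)&\ge\int_{t_0}^T\big[\tau^2\cA+\sigma\tau\cB\big]\,dt,\label{M1}\\
\MM_2(T)-\MM_2(t_0)&\ge\int_{t_0}^T\big[\tau^2(\lambda+\sigma)\cA+\sigma^2\tau\cB+|\tau\nabla f+\sigma b|^2+\tau^2\Sc\big]\,dt.\label{M2}
\end{align}
\end{proposition}

\begin{proof}
Put $U=[|\nabla f|^2+\Sc]$ and $Y=-[\langle\nabla f,b\rangle]$. By Proposition \ref{energy} both are bounded, and $\FF=U+2Y$ by \eqref{Fform}.

For almost every $t$, the fields $\rho\nabla f$ and $\rho b$ and their divergences are integrable, by Proposition \ref{energy} and Lemma \ref{forward}. Since $g(t)$ is complete, these divergences have integral zero. This means that
\[
[\Sc+\Delta f]=U+Y,\qquad-[\Div b]=Y+\II.
\]
Expanding the squares in $\cA$ and $\cB$, we obtain
\begin{align*}
2\big[|\alpha+\nabla\nabla f|^2\big]&=[\cA]+\frac2\tau(U+Y)-\frac n{2\tau^2},\\
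2\big[|\nabla b|^2+E(b,b)\big]&=[\cB]+\frac2\sigma(Y+\II)-\frac n{2\sigma^2}.
\end{align*}
The functions $\FF$ and $-\II$ are nondecreasing, and their Stieltjes measures dominate these two expressions. Let $q$ and $p$ be polynomials in $t$, nonnegative on $[t_0,T]$, with $q$ divisible by $\tau^2$. Then
\begin{equation}\label{weights}
(q\FF-p\II)\Big|_{t_0}^T\ge\int_{t_0}^T\Big([q\cA+p\cB]+c_1U+2c_2Y+c_3\II-c_4\Big)dt,
\end{equation}
where, with $'=d/dt$,
\[
c_1=q'+\frac{2q}\tau,\quad c_2=q'+\frac q\tau+\frac p\sigma,\quad c_3=\frac{2p}\sigma-p',\quad c_4=\frac n2\Big(\frac q{\tau^2}+\frac p{\sigma^2}\Big).
\]

First take $q=\tau^2$ and $p=\sigma\tau$. Then
\[
c_1=c_2=0,\qquad c_3=\lambda,\qquad c_4=\frac{n\lambda}{2\sigma}.
\]
Since $\NN'=-\II$ almost everywhere and $\NN$ is absolutely continuous, \eqref{weights} is \eqref{M1}.

Next take $q=\tau^2(\lambda+\sigma)$ and $p=\sigma^2\tau$. Then
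\[
c_1=\tau^2,\qquad c_2=-\sigma\tau,\qquad c_3=\sigma^2,\qquad c_4=n\lambda.
\]
In this case
\[
\tau^2U-2\sigma\tau Y+\sigma^2\II=\big[|\tau\nabla f+\sigma b|^2+\tau^2\Sc\big],
\]
and \eqref{weights} is \eqref{M2}.
\end{proof}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{deficit}]
Assume first that $t_0>0$. Let $d$ be the $g(t_0)$-distance from $x_0$. Let $\zeta$ be a cutoff function supported in a normal ball about $x_0$ and equal to $1$ near $x_0$. We apply Proposition \ref{mono} with
\[
\psi=\zeta\,(4\pi\epsilon)^{-n/4}e^{-d^2/8\epsilon}.
\]
In \eqref{M2} we replace $\int_{t_0}^T[\tau^2\Sc]\,dt$ by its lower bound $\tau_0^2m(t_0)$. We then take three limits, in this order:
\begin{enumerate}
\item[(i)] $\delta\to0$;
\item[(ii)] $\varphi^2d\mu_T$ tends to the Dirac mass at $y$, with supports shrinking to $y$;
\item[(iii)] $\epsilon\to0$.
\end{enumerate}
At each stage, $u$ and $\Phi$ converge locally smoothly on $M\times(t_0,T)$ to positive functions, and $\kappa$ converges to a positive number. The final limits are $H(\cdot,\cdot\,;y,T)$, $H(x_0,t_0;\cdot,\cdot)$ and $H_0=H(x_0,t_0;y,T)$. Thus $\nabla f\to\nabla h$, $b\to-\nabla k$ and $\rho\,d\mu_t\to d\nu_t$. The remaining integrands on the right of \eqref{M1} and \eqref{M2} are nonnegative, so Fatou's lemma applies to them. It remains to compute the boundary terms.

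At time $T$ we have $\MM_2(T)=0$, while
\begin{align*}
\MM_1(T)&=\frac\lambda\kappa\int_M\varphi^2\Phi\log\big((4\pi\lambda)^{n/2}\Phi\big)\,d\mu_T\\
&\longrightarrow\tau_0\log\big((4\pi\tau_0)^{n/2}H_0\big)=-\tau_0h(x_0,t_0).
\end{align*}

At time $t_0$ we have $\Phi=\delta+\psi^2$. Integration by parts in \eqref{Fform} gives
\[
\kappa\FF(t_0)=\delta\int_M(|\nabla f|^2+\Sc)u\,d\mu+\int_M\psi^2(2\Delta f-|\nabla f|^2+\Sc)u\,d\mu.
\]
The first integral is finite by Proposition \ref{energy} and does not depend on $\delta$, so the first term disappears in (i). Also $\kappa\II(t_0)\le4\int_M|\nabla\psi|^2u\,d\mu$, and $\kappa\NN(t_0)\to\int_M\psi^2\log(\psi^2)\,u\,d\mu$ in (i). All these integrals are now over a fixed compact set. In (ii) we may therefore replace $u$ by $H=H(\cdot,t_0;y,T)$ and $f$ by $h$. In (iii), the Gaussian moments in normal coordinates give
\begin{gather*}
\int_M\psi^2H\,d\mu\to H_0,\qquad\int_M\psi^2PH\,d\mu\to H_0P(x_0,t_0),\\
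4\epsilon\int_M|\nabla\psi|^2H\,d\mu\to\frac n2H_0,\qquad\int_M\psi^2\log\big((4\pi\epsilon)^{n/2}\psi^2\big)H\,d\mu\to-\frac n2H_0.
\end{gather*}
Hence, in the iterated limit,
\begin{align*}
\liminf\MM_1(t_0)&\ge\tau_0^2P(x_0,t_0)-n\tau_0,\\
\liminf\MM_2(t_0)&\ge\tau_0^3P(x_0,t_0)-n\tau_0^2.
\end{align*}
Dividing \eqref{M1} by $\tau_0$ and \eqref{M2} by $\tau_0^2$ proves \eqref{def1} and \eqref{def2}.

For $t_0=0$, let $t_0\downarrow0$ and use the smoothness of $H$ and Fatou's lemma. Here $m(t_0)\to m(0)$, because $\inf_M\Sc$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities follow from Theorem \ref{deficit}. On static Euclidean space, $m=0\le h$ and $\tau P=n-h$, so equality holds.

Conversely, suppose that equality holds in \eqref{harnack} at $(x_0,t_0)$. The left side of \eqref{def1} or of \eqref{def2} vanishes, so $\cA=\cB=0$ on $M\times(t_0,T)$. Fix $t\in(t_0,T)$. A complete manifold with a function whose Hessian is a positive constant multiple of the metric is Euclidean \cite{Ta}. Since $\nabla\nabla k=g/2\sigma$, we may identify $(M,g(t))$ with $\mathbb R^n$ in such a way that $\nabla k=x/2\sigma$.

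Now $E=-\alpha$ is nonnegative and $E(x,x)=0$, so $\alpha(x,\cdot)=0$ at each point $x$. From $\cA=0$ we get $\alpha=\nabla\nabla w$ with $w=|x|^2/4\tau-h$. Thus $\nabla w$ is constant along every ray from the origin. Being continuous at the origin, it is constant, and $\alpha=0$. So the flow is static and Euclidean on $(t_0,T)$, and by continuity on $[t_0,T]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allsol}]
Let $u=\int H\,d\omega$, and suppose first that $\omega$ has compact support. By the Cauchy--Schwarz inequality, $|\nabla u|^2/u\le\int(|\nabla H|^2/H)\,d\omega$. Hence Theorem \ref{main} gives
\[
(2\Delta f-|\nabla f|^2+\Sc)u=-2\Delta u+\frac{|\nabla u|^2}u+\Sc u\le\int PH\,d\omega\le\frac{n-m}\tau\,u.
\]
For general $\omega$, restrict $\omega$ to an increasing sequence of compact sets. The corresponding solutions increase to $u$, and converge locally smoothly by parabolic regularity. If $M$ is closed, every positive solution has such a representation with $T$ replaced by any $T'<T$, and we let $T'\to T$. This proves \eqref{liyau}.

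If $t\ge T/2$, then $\Sc\ge-n/(2\tau)$ on $M\times[t,T]$ by Lemma \ref{basic}, so $m\ge-n/6$.

Finally, the conjugate heat equation gives
\begin{equation}\label{HJ}
\tau(2\Delta f-|\nabla f|^2+\Sc)-n=\tau\big(2\partial_\tau f+|\nabla f|^2-\Sc\big).
\end{equation}
If $\Sc\ge0$, this is nonpositive. Therefore $\frac d{dt}f(\gamma(t),t)\ge-\frac12(|\dot\gamma|^2+\Sc)$, and integration gives the last assertion.
\end{proof}

\subsection{Sharpness}
For $\beta\in(0,1)$, let $C_\beta$ be the flat cone of total angle $2\pi\beta$, with radial coordinate $r$. Round off its tip inside $\{r<1/10\}$ by a concave warping function. The result is a smooth, complete, rotationally symmetric surface $\Sigma_\beta$ of nonnegative curvature, with a pole $o$. We regard it as a static flow with $T$ arbitrarily large, and write $h=h(x,\tau)$.

The blow-downs of $\Sigma_\beta$ converge to $C_\beta$. Heat kernels converge pointwise under measured Gromov--Hausdorff convergence of manifolds of fixed dimension with $\Rc\ge0$; see \cite{Di} and \cite[Theorem 3.3]{AHT}. The heat kernel of $C_\beta$ based at the tip is $(4\pi\beta\tau)^{-1}e^{-r^2/4\tau}$. Hence, for fixed $y$ and $\tau\to\infty$,
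\begin{equation}\label{blowdown}
h(x_\tau,\tau)\to\frac{R^2}4+\log\beta\qquad\text{whenever}\qquad\frac{d(o,x_\tau)}{\sqrt\tau}\to R.
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
{\bf a.} On $\mathbb R^n$ we have $\tau P=n-h$, and $h$ takes every value in $[0,\infty)$. So $\Psi(s)\le s$ for $s\ge0$.

On $\Sigma_\beta$ take $x=y=o$. There $\nabla h=0$, so $\tau P-2=2\tau\partial_\tau h$ by \eqref{HJ}. By \eqref{blowdown}, $h(o,\tau)\to\log\beta$. The mean value theorem gives a sequence $\tau_i\to\infty$ along which $\tau\partial_\tau h\to0$. Passing to $\Sigma_\beta\times\mathbb R^{n-2}$, at the point $(o,0)$, changes neither $h$ nor $\tau P-n$. Hence $\Psi(\log\beta)\le0$ for every $\beta\in(0,1)$.

{\bf b.} Let $\Rc=Kg(T)$, so that $g(t)=(1+2K\tau)g(T)$. Let $H_s$ be the static heat kernel of $g(T)$. Then
\[
H(y,t;y,T)=(1+2K\tau)^{-n/2}H_s(y,y),\qquad s=\frac{\log(1+2K\tau)}{2K}.
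\]
The expansion $H_s(y,y)=(4\pi s)^{-n/2}(1+nKs/6+O(s^2))$, which may be differentiated in $s$, gives $h(y,t)=nK\tau/3+O(\tau^2)$. Since $\nabla h=0$ at $y$, \eqref{HJ} gives
\[
\tau P-n=\tau\Big(\frac23nK-nK\Big)+O(\tau^2).
\]
As $\Sc=nK+O(\tau)$, we also have $m=nK\tau/3+O(\tau^2)$.

{\bf c.} Take $\beta=2/3$. In the conical part use coordinates $(r,\theta)$, with $\theta$ defined modulo $4\pi/3$. Let $y=(1,0)$ and $x_r=(r,2\pi/3)$. For $r\ge1$,
\begin{equation}\label{dist}
d(x_r,y)^2\ge r^2+r+1.
\end{equation}
Indeed, the right side is the squared distance in the cone, and a path that enters the rounded region has length at least $r+4/5$.

We next bound the heat kernel from below. It dominates the Dirichlet kernel of $\{r>1/10\}$, which is the sum over lifts of the Dirichlet kernel of the universal cover. In the cover, each of the two lifts $(R,\pm2\pi/3)$ of $x_R$ lies with $(1,0)$ in a Euclidean half-plane
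\[
\big\{r\cos(\theta\mp\pi/3)>1/10,\ |\theta\mp\pi/3|<\pi/2\big\}.
\]
The two points are at distances $R/2-1/10$ and $2/5$ from its boundary. The reflection formula for a half-plane therefore gives, at $\tau=1$,
\[
H\ge\frac2{4\pi}\,e^{-(R^2+R+1)/4}\Big(1-e^{-\frac25(\frac R2-\frac1{10})}\Big).
\]
That is, as $R\to\infty$,
\begin{equation}\label{twopaths}
h(x_R,1)\le\frac{R^2+R+1}4-\log2+o(1).
\end{equation}

Suppose that $\tau P+\ell-2\le0$ everywhere. By \eqref{HJ}, this says that
\[
2\partial_\tau h+|\nabla h|^2\le-\frac{d(\cdot,y)^2}{4\tau^2}.
\]
Along the curve $\gamma(\tau)=x_{R\sqrt\tau}$, $\tau\ge1$, we then have by \eqref{dist}
\[
\frac d{d\tau}h(\gamma(\tau),\tau)\le\frac12|\dot\gamma|^2-\frac{d(\gamma,y)^2}{8\tau^2}\le-\frac R{8\tau^{3/2}}-\frac1{8\tau^2}.
\]
Integrate over $[1,\infty)$, and use \eqref{blowdown} and \eqref{twopaths}:
\[
\frac{R^2}4+\log\frac23\le h(x_R,1)-\frac R4-\frac18\le\frac{R^2}4+\frac18-\log2+o(1).
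\]
Letting $R\to\infty$ gives $\log(4/3)\le1/8$, which is false.
\end{proof}

\end{document}
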